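# On Guarded Logics of Arbitrary Arity with Percentage Quantifiers

Claude

*Autonomous unpublished manuscript*

## Abstract

The guarded fragment and the guarded negation fragment are decidable fragments of first-order logic that handle relations of any arity. Neither can say how often a property holds. Percentage quantifiers are known to make the guarded fragment undecidable already with three variables, and the known decidable guarded logics with such quantifiers are confined to unary and binary relations.

We show that this undecidability needs two features at once: equality, and the counting of tuples that reuse an element. If either is dropped, then finite satisfiability of the guarded negation fragment with percentage quantifiers is decidable over all arities. It is 2ExpTime-complete, as it is without counting, and so is finite conjunctive query entailment. Moreover, a sentence has a model under the discrete statistical semantics of probability logic exactly when it has an ordinary finite model. The main step of the proof turns a finite model with weighted tuples into an ordinary finite model that meets all percentage constraints exactly.

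## 1 Introduction

Restricting quantifiers or negations to tuples covered by an atom is one of the most successful ways to make first-order logic decidable. It gives the guarded fragment GF [2, 13] and the larger guarded negation fragment GN [5], which also contains conjunctive queries and their negations. Unlike two-variable logics, these fragments speak about database relations of any arity. Much of our knowledge about such relations is statistical. For instance, one may wish to state that "whenever a doctor uses a drug, at least 90% of the patients to whom that doctor prescribes that drug recover".

Bednarczyk, Orłowska, Pacanowska and Tan [8] asked which classical decidable logics can accommodate such statements. They proved that the two-variable guarded fragment can, even with Presburger constraints, and that percentage quantifiers make GF undecidable as soon as a third variable is available. This suggested that statistical reasoning in guarded logics ends at binary relations.

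**Our results.** We show that it does not. We extend GF and GN with quantifiers of the form "$\varrho\%$ of the tuples $\bar y$ with $\beta(\bar x,\bar y)$ satisfy $\varphi$", where $\beta$ is an atom of any arity, and more generally with homogeneous linear comparisons of such counts. They may be nested freely.

The undecidability proof of [8] uses equality to single out $x$ among the successors of $x$, and so obtains the number one from percentages. We prove that this is the only obstacle. Call a sentence *admissible* if it has no equality, or if its percentage quantifiers count only tuples of new, distinct elements. For admissible sentences we obtain the following.

- Finite satisfiability is 2ExpTime-complete. For the guarded fragment over signatures of bounded arity it is ExpTime-complete (Theorem 4). In particular, the undecidable logic $\mathrm{GF}_{loc\%}$ of [8] becomes decidable once equality is removed.
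- Finite entailment of unions of conjunctive queries is 2ExpTime-complete (Theorem 5).
- Satisfiability over countable domains with a probability distribution of full support coincides with finite satisfiability (Theorem 6).

We also show that three natural relaxations of our quantifiers are undecidable even without equality (Proposition 3).

Counting the guarded tuples of each type in a finite model gives a solution of a linear program. The difficulty is to build a model from a solution. With binary relations one can copy elements and swap edges. With higher arities, a triple contributes to the counts of three pairs, each of which contributes to further counts. We first spread the solution, as weights, over a highly symmetric finite structure. We then remove the weights one tuple length at a time, using a probability distribution on arrays over a finite field.

**Related works.** Modal and description logics with Presburger constraints were studied in [3, 12]. For the two-variable guarded logic of [8], ExpTime-completeness is known for general satisfiability [7, 16] and for finite satisfiability [10]. Global cardinality constraints were recently added in [9]. These logics can compare counts with constants, which ours cannot, but they have only unary and binary relations. The first-order logic of statistical probability is due to Bacchus [4] and Halpern [14], and is highly undecidable once a binary predicate is present [1]. We know of no earlier decidability result for a guarded logic with percentages over relations of higher arity.

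Several of our tools come from earlier work. Linear programs over types are standard for binary signatures [17, 18]. Grädel [13] used extensions of partial automorphisms to construct finite models of GF. Our normal form and the treatment of tree-shaped query matches adapt [5, 6]. Selecting tuples by the sum of their coordinates is a classical device of design theory, see e.g. [19]. The elimination of weights in Section 4.3 is the main new ingredient.

## 2 Preliminaries

Signatures are finite and purely relational, and may contain nullary symbols. Structures $\mathcal A,\mathcal B$ have non-empty universes $A,B$. We put $[k]=\{1,\dots,k\}$. For a tuple $\bar a$ of length $k$ and $f\colon[j]\to[k]$, we write $\bar a\circ f=(a_{f(1)},\dots,a_{f(j)})$. A tuple is *injective* if no entry is repeated. A *fact* is a true relational atom $R(\bar a)$. A *conjunctive query* (CQ) is an existentially closed conjunction of relational atoms, and a *match* is an assignment that satisfies its atoms.

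### 2.1 Percentage quantifiers

A *guard* for a set $Z$ of variables is a relational atom in which all variables of $Z$ occur. If $|Z|\le1$, then $\top$ is also a guard; it replaces the customary $x=x$. A *comparison* is a formula

$$\sum_{i=1}^n \lambda_i\cdot \#_{\bar y}[\beta_i\wedge\varphi_i]\ \circledast\ 0 .$$

Here $\bar y$ is a non-empty tuple of distinct variables, the same in every term. The $\lambda_i$ are integers written in binary, and $\circledast\in\{<,\le,=,\ne,\ge,>\}$. Each $\beta_i$ is a guard for $\bar x\bar y$, where $\bar x$ lists all free variables of the comparison. In a finite structure, $\#_{\bar y}[\psi]$ is the number of tuples $\bar y$ that satisfy $\psi$.

The percentage quantifier "$\varrho\%$ of the $\bar y$ with $\beta$ satisfy $\varphi$" is the comparison
$$100\cdot\#_{\bar y}[\beta\wedge\varphi]-\varrho\cdot\#_{\bar y}[\beta\wedge\top]=0,$$
with denominators cleared. Other thresholds are similar. Taking $\bar x$ empty gives statements about a whole relation or about the whole universe.

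A comparison is *proper* if each $\varphi_i$ has the conjunct $\beta_i\wedge\neg(y=z)$ for every $y$ in $\bar y$ and every other variable $z$ of $\bar x\bar y$. It then counts only injective tuples that avoid $\bar x$.

A *probabilistic structure* is a finite or countable structure with a function $\delta\colon A\to(0,1]$ of total sum $1$. We put $\delta(\bar a)=\prod_s\delta(a_s)$ and read $\#_{\bar y}[\psi]$ as the sum of $\delta(\bar b)$ over the tuples $\bar b$ that satisfy $\psi$. All terms of a comparison bind the same variables, so a finite structure with uniform $\delta$ has its ordinary semantics.

### 2.2 Logics

Both of our logics contain the relational atoms, equalities and $\top$, and are closed under $\wedge$ and $\vee$.

- $\mathrm{GF}_\%$ is also closed under $\neg$, under comparisons, and under forming $\exists\bar y\,(\beta\wedge\varphi)$, where $\beta$ is a guard for $\bar y$ and the free variables of $\varphi$.
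- $\mathrm{GN}_\%$ is also closed under $\exists$, and under forming $\gamma\wedge\neg\varphi$ and $\gamma\wedge C$. Here $C$ is a comparison of $\mathrm{GN}_\%$ formulae, and $\gamma$ is a guard for the free variables of $\varphi$ or $C$, respectively.

A sentence is *admissible* if it is equality-free or all its comparisons are proper. Thus all sentences of GF and GN are admissible. A sentence of $\mathrm{GF}_\%$ translates into $\mathrm{GN}_\%$ in polynomial time: as in [5], repeat the innermost enclosing guard before each negation and each comparison. This preserves admissibility.

### 2.3 Live tuples and types

An *$r$-structure* is a structure over a signature of arity at most $r$, together with a family of *live* sets. Live sets have at most $r$ elements. The family contains all singletons and the set of entries of every fact, and it is closed under subsets. A tuple of length at most $r$ is *live* if its set of entries is live.

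A *tree decomposition* of an $r$-structure is a tree whose nodes carry non-empty live sets, called *bags*. Every live set must lie in a bag, and the bags containing any given element must form a connected subtree.

A *$k$-type* is the complete atomic diagram of a $k$-tuple, including equalities and nullary atoms. If $\tau$ is the type of $\bar a$, then $\tau\circ f$ is the type of $\bar a\circ f$, and $\tau|_j$ is the type of the first $j$ entries. We only use types of length at most $r$. A set of types is *closed* if it contains all $\tau\circ f$ whenever it contains $\tau$.

### 2.4 Extending partial automorphisms

We identify a CQ with the finite structure formed by its atoms, so that matches are homomorphisms. Substructures are always induced.

**Theorem 1** (Herwig and Lascar [15, Theorem 3.2]). *Let $\mathcal Q$ be a finite set of CQs, and let $\mathcal M$ be a possibly infinite structure in which no member of $\mathcal Q$ has a match. Let $\mathcal A_0$ be a finite substructure of $\mathcal M$, and $P$ a set of partial automorphisms of $\mathcal A_0$, each of which extends to an automorphism of $\mathcal M$. Then $\mathcal A_0$ is a substructure of a finite $\mathcal N$ in which no member of $\mathcal Q$ has a match and every $p\in P$ extends to an automorphism.*

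Nullary symbols cause no difficulty here. We fix their values as in $\mathcal M$, discard the queries with a false nullary atom, and delete the nullary atoms from the others.

## 3 Negative results

We first explain why the definitions above cannot be made more liberal. Admissibility is needed by the following result.

**Theorem 2** ([8]). *Finite satisfiability is undecidable for $\mathrm{GF}_\%$ with equality.*

The restrictions on the shape of comparisons are needed as well.

**Proposition 3.** *Finite satisfiability for equality-free $\mathrm{GF}_\%$ becomes undecidable if we allow any one of the following:*

*(a) the constant $1$ on the right-hand side of a comparison;*

*(b) terms of one comparison that bind different numbers of variables;*

*(c) guards $\beta_i$ that omit a free variable of the comparison.*

*Proof.* For (a) and (b), by Theorem 2 it suffices to force a fresh relation $I$ to be the identity. We require $\forall x\,I(x,x)$. In case (a) we add $\forall x\ \#_y[I(x,y)]=1$. In case (b) we add
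$$\forall xy\,\big(I(x,y)\to T(x,x,y)\wedge T(x,y,y)\big)\ \wedge\ \forall x\ \#_y[I(x,y)]=\#_{yz}[T(x,y,z)].$$
If $x$ has $d\ge 1$ $I$-successors, the last term is at least $2d-1$, so $d=1$. Conversely, the identity and $T=\{(a,a,a):a\in A\}$ satisfy these sentences.

For (c) we reduce from finite satisfiability of equality-free relational sentences $\forall x\exists y\forall z\,\xi$ with $\xi$ quantifier-free, which is undecidable [11]. Take fresh symbols $R,T$ and require $\forall x\,R(x,x)$ together with
$$\forall xyz\,\big(T(x,y,z)\to R(x,z)\wedge R(y,z)\big),\qquad \forall xy\,\big(R(x,y)\to \#_z[T(x,y,z)]=\#_z[R(x,z)]\big).$$
Then $R(x,y)$ and $R(x,z)$ imply $T(x,y,z)$, and hence $R(y,z)$. So $R$ is an equivalence, and $T$ contains all triples from one class. The further sentence $\forall x\exists y\,(R(x,y)\wedge\forall z\,(T(x,y,z)\to\xi))$ makes every class a model of the input. Conversely, a model of the input expands to a model of all these sentences with $R$ and $T$ total. ∎

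## 4 Positive results

We now state the main result.

**Theorem 4.** *Finite satisfiability of admissible sentences is 2ExpTime-complete, both for $\mathrm{GF}_\%$ and for $\mathrm{GN}_\%$. For $\mathrm{GF}_\%$ over signatures of any fixed maximal arity, at least two, it is ExpTime-complete.*

If $q$ is a union of CQs and $\varphi$ is admissible, then $\varphi\wedge(\top\wedge\neg q)$ is admissible. This gives the upper bound in the next theorem, and the lower bound is inherited from unsatisfiability. A database can be included in a $\mathrm{GN}_\%$ sentence as an existential conjunct.

**Theorem 5.** *It is 2ExpTime-complete to decide, for an admissible sentence $\varphi$ of $\mathrm{GF}_\%$ or $\mathrm{GN}_\%$ and a union $q$ of CQs, whether all finite models of $\varphi$ satisfy $q$.*

The proof of Theorem 4 also yields a finite model property.

**Theorem 6.** *An admissible sentence has a probabilistic model if and only if it has an ordinary finite model.*

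We prove Theorems 4 and 6 in the remainder of this section.

### 4.1 Transforming sentences into linear programs

**Definition 7.** A *system* $\Phi=(r,\alpha,\mathcal C,\mathcal Q)$ over a signature of arity at most $r$ consists of a quantifier-free formula $\alpha(x_1,\dots,x_r)$, a finite set $\mathcal Q$ of CQs, and a finite set $\mathcal C$ of *constraints*
$$c:\qquad \gamma(\bar x)\ \to\ \sum_i\lambda_i\cdot\#_{\bar y}[\beta_i(\bar x,\bar y)]\ \circledast\ 0,\qquad \circledast\in\{=,>\}.$$
Here $\gamma$ and the $\beta_i$ are relational atoms whose variables are exactly $\bar x$ and exactly $\bar x\bar y$, respectively. We always write $k=|\bar x|\ge0$ and $m=|\bar y|\ge1$, and call $k+m$ the *level* of $c$.

A *model* of $\Phi$ is an $r$-structure in which $\alpha$ holds on all live $r$-tuples, every constraint holds for all values of $\bar x$, and no member of $\mathcal Q$ has a match. The system is *normal* if the following hold.

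- **(N1)** $\alpha$ is equality-free.
- **(N2)** $\mathcal C$ is closed under identifying variables of $\bar x$ with each other.
- **(N3)** If an $r$-structure, finite or not, has a tree decomposition and satisfies $\alpha$ on all live $r$-tuples, then no member of $\mathcal Q$ has a match in it.

**Lemma 8.** *From an admissible sentence $\varphi$ one can compute in exponential time a normal system $\Phi$, with $r$ polynomial in $|\varphi|$, such that:*

*(i) if $\varphi$ has a probabilistic model, then so does $\Phi$;*

*(ii) if $\Phi$ has a finite model, then so does $\varphi$.*

*For $\mathrm{GF}_\%$ over signatures of bounded arity, the computation takes polynomial time and $r$ is bounded.*

The proof is given in Appendix A. We fix a normal system $\Phi$. For a constraint $c$ and a tuple $\bar a\bar d$ of length $k+m$, let $\lambda_c(\bar a\bar d)$ be the sum of those $\lambda_i$ for which $\beta_i(\bar a,\bar d)$ holds. It is zero unless the tuple is live. It depends only on the type $\tau$ of the tuple, so we also write $\lambda_c(\tau)$.

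**Definition 9.** A *certificate* for $\Phi$ is a closed set $T$ of types with a function $\mu\colon T\to\mathbb Q_{>0}$ such that:

1. $T$ has exactly one $0$-type and at least one $1$-type, and all its $r$-types satisfy $\alpha$;
2. $\mu(\tau\circ f)=\mu(\tau)$ for every permutation $f$;
3. for every constraint $c$ and every $k$-type $\sigma\in T$ that contains $\gamma$,
$$L_{c,\sigma}(\mu):=\sum_{\tau}\lambda_c(\tau)\,\mu(\tau)\ \circledast\ 0,$$
where $\tau$ ranges over the $(k+m)$-types in $T$ with $\tau|_k=\sigma$.

**Lemma 10.** *If $\Phi$ has a probabilistic model, in particular a finite one, then it has a certificate.*

*Proof.* Let $T$ consist of the types of live tuples. Let $\mu(\tau)\in(0,1]$ be the sum of $\delta(\bar a)$ over the live tuples $\bar a$ of type $\tau$. Conditions 1 and 2 are clear. For condition 3, every live $\bar a$ of type $\sigma$ satisfies $\sum_{\bar d}\lambda_c(\bar a\bar d)\delta(\bar d)\circledast0$. We multiply by $\delta(\bar a)$ and sum over all these $\bar a$; the sums converge absolutely.

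So far $\mu$ is real-valued. The conditions on it are finitely many linear equations and strict inequalities with integer coefficients, so they also have a rational solution. ∎

The next two subsections prove the converse: a certificate yields a finite model. They pass through the following notion.

**Definition 11.** A *weighted model* of $\Phi$ is a finite $r$-structure with a positive rational weight $w(\bar a)$ on every live tuple, such that:

- $\alpha$ holds on all live $r$-tuples, and no member of $\mathcal Q$ has a match;
- permuting the entries of a tuple does not change its weight;
- for every constraint $c$ and every $\bar a$ that satisfies $\gamma$,
$$S_c(w,\bar a):=\sum_{\bar d\,:\ \bar a\bar d\text{ live}}\lambda_c(\bar a\bar d)\,w(\bar a\bar d)\ \circledast\ 0 .$$

An ordinary finite model is a weighted model with the constant weight $\mathbf 1$.

### 4.2 From certificates to weighted models

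**Lemma 12.** *If $\Phi$ has a certificate $(T,\mu)$, then it has a weighted model.*

*Proof.* For each type $\tau\in T$ of a non-empty injective tuple, take a tuple $\bar a_\tau$ of new elements realising $\tau$. Let $\mathcal A_0$ be the disjoint union of these tuples, with nullary symbols interpreted by the $0$-type of $T$. Its live sets are the subsets of the $\bar a_\tau$. Since $T$ is closed, the types of live tuples in $\mathcal A_0$ are exactly the members of $T$. Let $P$ consist of the maps $\bar a\mapsto\bar a'$ between non-empty live tuples of the same type. These are partial automorphisms of $\mathcal A_0$.

*An infinite extension.* We use the standard free amalgam. Let $\Gamma$ be the free group on $P$. Let $M$ be the quotient of $\Gamma\times A_0$ by the identifications
$$(gp,a)\sim(g,p(a))\qquad(g\in\Gamma,\ p\in P,\ a\in\operatorname{dom}p),$$
and write $ga$ for the class of $(g,a)$. The facts and live sets of $\mathcal M$ are the images of those of $\mathcal A_0$ under the maps $a\mapsto ga$.

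The identifications run along the edges of the Cayley tree of $\Gamma$, and form a partial bijection on each edge. Hence $g\bar a=h\bar b$ implies that $\bar a$ is carried to $\bar b$ by the maps $p^{\pm1}$ along the path from $g$ to $h$. These maps are partial automorphisms, so each map $a\mapsto ga$ is an embedding. We identify $\mathcal A_0$ with its copy for $g=1$. Left multiplication by $p$ is then an automorphism of $\mathcal M$ that extends $p$.

Next we give a tree decomposition. Its nodes are the pairs $(g,\tau)$, with bags $g\bar a_\tau$. For each $g$ and $p$, join $(gp,\tau)$ to $(g,\tau')$, where $\bar a_\tau$ contains the domain of $p$ and $\bar a_{\tau'}$ contains its range. Distinct edges project to distinct edges of the Cayley tree, so this graph is a forest. The bags containing any given element are connected in it. Joining the components arbitrarily into a tree gives the decomposition. All live tuples of $\mathcal M$ have types in $T$, so by (N3) no member of $\mathcal Q$ has a match in $\mathcal M$.

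*A finite extension.* Let $\mathcal N$ be given by Theorem 1, and let $G$ be its automorphism group. Define $\mathcal A$ on the universe $G\cdot A_0$. Its live sets are the $G$-images of live sets of $\mathcal A_0$, and its facts are the facts of $\mathcal N$ on live tuples. No member of $\mathcal Q$ has a match in $\mathcal A$. The types of its live tuples are exactly the members of $T$, so $\alpha$ holds. Since every $p\in P$ extends to a member of $G$, this group is transitive on the live tuples of each type.

Let $N_\tau$ be the number of live tuples of type $\tau$, and give each of them the weight $\mu(\tau)/N_\tau$. This is invariant under permutations. If $\tau|_k=\sigma$, then by transitivity every live $\bar a$ of type $\sigma$ has exactly $N_\tau/N_\sigma$ live extensions of type $\tau$. Thus $S_c(w,\bar a)=L_{c,\sigma}(\mu)/N_\sigma$, which has the required sign. ∎

### 4.3 From weighted models to finite models

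This subsection proves the main lemma.

**Lemma 13.** *If $\Phi$ has a weighted model, then it has a finite model.*

Call a weighted model *$\ell$-flat* if all live tuples of lengths $1,\dots,\ell$ have weight $1$. Every weighted model is $0$-flat, and an $r$-flat one is an ordinary model. We fix $\ell\in[r]$ and turn an $(\ell-1)$-flat model into an $\ell$-flat one in three steps.

Each step passes from $\mathcal A$ to a *lift* $\mathcal B$. This is an $r$-structure on a subset of $A\times X$, for a finite set $X$, whose projection $\pi$ to $A$ sends live sets to live sets. A fact $R(\bar b)$ holds in $\mathcal B$ exactly when $\bar b$ is live and $R(\pi\bar b)$ holds in $\mathcal A$. The *full lift* has universe $A\times X$, and every set of at most $r$ elements with a live projection is live in it.

The map $\pi$ is a homomorphism, so no member of $\mathcal Q$ has a match in a lift. A live tuple satisfies the same relational atoms as its projection. Hence $\lambda_c(\bar b)=\lambda_c(\pi\bar b)$ for live $\bar b$, and by (N1) the formula $\alpha$ holds in every lift. So in each step we only have to check the weights and the constraints.

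#### Tuples with repeated entries

We shall simulate a weight below $1$ by deleting live sets. A tuple such as $(a,a,b)$ cannot be deleted without deleting $(a,b)$. We therefore first give such tuples the largest weight.

**Lemma 14.** *If $\Phi$ has an $(\ell-1)$-flat model, then it has one in which all live $\ell$-tuples have weight at most $1$, and the non-injective ones have weight exactly $1$.*

*Proof.* Each constraint involves weights of only one length. After scaling we may thus assume that $w\le1$ on $\ell$-tuples. Take the full lift with $X=[t]$, where $t$ is large. For a tuple $\bar a$ of $\mathcal A$, let $\iota(\bar a)$ be the fraction of the tuples above $\bar a$ that are injective. It equals $1$ if $\bar a$ is injective, and it always tends to $1$ as $t\to\infty$.

For a live $\ell$-tuple $\bar b$ above $\bar a$, put
$$w'(\bar b)=\begin{cases}1&\text{if }\bar b\text{ is not injective},\\[1mm] \dfrac{w(\bar a)-1+\iota(\bar a)}{\iota(\bar a)}&\text{if }\bar b\text{ is injective}.\end{cases}$$
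For large $t$ these weights lie in $(0,1]$, and their average over the tuples above $\bar a$ is $w(\bar a)$. For all other lengths put $w'(\bar b)=w(\pi\bar b)$. The new weights are invariant under permutations. For a constraint of level other than $\ell$, the sum is simply multiplied by $t^m$.

Let $c$ have level $\ell$, and let $\bar a$ satisfy $\gamma$. We first note that
$$\bar a\text{ is not injective}\quad\Longrightarrow\quad S_c(\mathbf 1,\bar a)\circledast 0. \tag{1}$$
Indeed, identify the variables of $c$ that receive equal entries of $\bar a$. By (N2) the result belongs to $\mathcal C$. Its level is below $\ell$, where all weights are $1$. So its sum, at the tuple of distinct entries of $\bar a$, is $S_c(\mathbf 1,\bar a)$.

Now let $\bar b$ lie above $\bar a$. If $\bar b$ is not injective, then neither is $\bar a$, nor is any extension of $\bar b$. Thus $S_c(w',\bar b)=t^mS_c(\mathbf 1,\bar a)$, and (1) applies.

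All injective $\bar b$ above $\bar a$ have the same value $S_c(w',\bar b)$, as we see by permuting the elements within each fibre of $\pi$. Averaging over all tuples above $\bar a$ therefore gives, for injective $\bar b$,
$$\iota(\bar a)\,S_c(w',\bar b)=t^m\Big(S_c(w,\bar a)-\big(1-\iota(\bar a)\big)S_c(\mathbf 1,\bar a)\Big).$$
If $\circledast$ is $=$, then $S_c(w,\bar a)=0$. The second term also vanishes, either by (1) or because $\iota(\bar a)=1$. If $\circledast$ is $>$, then $S_c(w,\bar a)>0$, so the right-hand side is positive for large $t$. There are finitely many $c$ and $\bar a$, so one $t$ works for all of them. ∎

#### Reducing to two weights

Fix a finite field $\mathbb F$ with $|\mathbb F|>r^r$, and put $\theta=1-1/|\mathbb F|$.

**Lemma 15.** *In the conclusion of Lemma 14 we may also require that, for some $e\ge1$, every live $\ell$-tuple has weight $1$ or $\theta^e$.*

*Proof.* Choose $e$ so that $\theta^e$ is at most the weight of every live $\ell$-tuple $\bar a$. Then $w(\bar a)$ is a rational convex combination of $1$ and $\theta^e$. With a common denominator $n$, write
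$$w(\bar a)=\frac{j_{\bar a}+(n-j_{\bar a})\,\theta^e}{n},\qquad j_{\bar a}\in\{0,\dots,n\}.$$

Take the full lift with $X=\mathbb Z_n$. We write $(\bar a,\bar u)$ for the tuple with entries $(a_s,u_s)$. Give a live $\ell$-tuple $(\bar a,\bar u)$ weight $1$ if the residue of $u_1+\dots+u_\ell$ is less than $j_{\bar a}$, and weight $\theta^e$ otherwise. Tuples of other lengths inherit the weights of their projections.

These weights are invariant under permutations. A non-injective $\ell$-tuple has a non-injective projection, with $j_{\bar a}=n$, so it gets weight $1$. If $u_1,\dots,u_{\ell-1}$ are fixed, the average weight over $u_\ell$ is $w(\bar a)$. Since $m\ge1$, we get $S_c(w',\bar b)=n^mS_c(w,\pi\bar b)$ for every constraint. ∎

#### Deleting tuples

It is easy to keep a $\theta$ fraction of the tuples above an $\ell$-set: keep those whose labels in $\mathbb F$ have a non-zero sum. But this also deletes longer tuples, and it does so unevenly when they contain several copies of one element. The next lemma supplies weights on the longer tuples that repair this exactly.

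Let $U$ be a set of $\ell$ elements. An *array* is a function $z\colon U\times[r]\to\mathbb F$, with rows indexed by $U$. A *transversal* selects one position in each row. An array is *good* if every transversal has a non-zero sum.

**Lemma 16.** *There is a rational probability distribution on the good arrays such that:*

*(a) every good array has positive probability;*

*(b) the distribution is invariant under permutations of the columns;*

*(c) the entries of any $\ell-1$ rows are independent and uniform;*

*(d) the entries of any transversal are uniformly distributed on the $\ell$-tuples with non-zero sum.*

*Proof.* The group $\mathbb F^U$ acts on arrays by adding a constant to each row. An orbit is determined by the differences $z(u,j)-z(u,1)$. Adding $h\in\mathbb F^U$ changes every transversal sum by $\sum_u h(u)$. There are only $r^\ell<|\mathbb F|$ transversals, so every orbit contains a good array.

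Choose an orbit uniformly, and then a good array in it uniformly. Properties (a) and (b) are immediate. The distribution is also invariant under multiplication by non-zero scalars. Within each orbit it is invariant under the subgroup $H=\{h:\sum_u h(u)=0\}$.

For (c), the differences are independent and uniform. The group $H$ contains arbitrary shifts of any $\ell-1$ rows. So, given the differences, the first entries of these rows are independent and uniform. For (d), the group generated by $H$ and the non-zero scalars is transitive on the $\ell$-tuples with non-zero sum. ∎

**Lemma 17.** *If $\Phi$ has a weighted model as in Lemma 15, then it has an $\ell$-flat one.*

*Proof.* A live $\ell$-tuple of weight $\theta^e$ is injective, and its weight depends only on its set of entries. Let $\mathcal U$ be the family of these sets. Let $(U_i)_{i\in I}$ list every member of $\mathcal U$ exactly $e$ times, and put $X=\mathbb F^I$.

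Declare a set $D\subseteq A\times X$ with $|D|\le r$ live if $\pi D$ is live and
$$\sum_{(a,u)\in D'}u[i]\ne0\qquad\text{for all }i\in I\text{ and all }D'\subseteq D\text{ with }|D'|=\ell,\ \pi D'=U_i .$$
This family is closed under subsets. Let $\mathcal B$ be the resulting lift, on the elements whose singletons are live. Elements are lost only when $\ell=1$, and even then every fibre stays non-empty.

Define a random function $Z\colon A\times[r]\to X$ with independent coordinates $i\in I$. In coordinate $i$, the rows indexed by $U_i$ follow Lemma 16, and all other entries are independent and uniform. For a live tuple $\bar a$ of $\mathcal A$ of length $j$ and for $\bar u\in X^j$, put
$$\nu_{\bar a}(\bar u)=\Pr\big[\,Z(a_s,s)=u_s\text{ for all }s\in[j]\,\big].$$
The positions $(a_s,s)$ are distinct even when $\bar a$ has repeated entries. We need four properties.

1. *Permuting $\bar a$ and $\bar u$ in the same way does not change $\nu_{\bar a}(\bar u)$.* This follows from (b).

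2. *If $\bar a\bar d$ is live, then $\sum_{\bar v}\nu_{\bar a\bar d}(\bar u\bar v)=\nu_{\bar a}(\bar u)$.* The right-hand side is a marginal of the distribution on the left.

3. *We have $\nu_{\bar a}(\bar u)>0$ exactly when $(\bar a,\bar u)$ is live.* Consider one coordinate $i$. If $\bar a$ misses an element of $U_i$, then liveness imposes no condition, and the probability in this coordinate is positive by (c). Otherwise, by (a), it is positive exactly when the prescribed entries extend to a good array. This happens exactly when all transversals among the prescribed entries have non-zero sums, because we can fill each row by repeating one of its prescribed entries. That is the liveness condition for $i$.

4. *For $j\le\ell$, the distribution $\nu_{\bar a}$ is uniform on $X^j$, unless $\bar a$ enumerates a member of $\mathcal U$. In that case it is uniform on the $\theta^e|X|^\ell$ live tuples above $\bar a$.* Apply (d) in the coordinates for which $\bar a$ enumerates $U_i$, and (c) in all the others.

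Give a live $j$-tuple of $\mathcal B$ the weight
$$w'(\bar a,\bar u)=|X|^j\,\nu_{\bar a}(\bar u)\,w(\bar a).$$
By properties 1 and 3, these weights are positive and invariant under permutations. By property 4, they equal $1$ for $1\le j\le\ell$.

Finally, let $c$ be any constraint, and let $(\bar a,\bar u)$ satisfy $\gamma$. By property 3 we may include the extensions that are not live in $\mathcal B$, as they contribute zero. Property 2 then gives
$$S_c\big(w',(\bar a,\bar u)\big)=|X|^{k+m}\sum_{\bar d\,:\ \bar a\bar d\text{ live}}\lambda_c(\bar a\bar d)\,w(\bar a\bar d)\sum_{\bar v}\nu_{\bar a\bar d}(\bar u\bar v)=|X|^{k+m}\,\nu_{\bar a}(\bar u)\,S_c(w,\bar a).$$
This is a positive multiple of $S_c(w,\bar a)$, so the constraint holds. ∎

Applying Lemmas 14, 15 and 17 for $\ell=1,\dots,r$ proves Lemma 13.

Together, Lemmas 8, 10, 12 and 13 show that the following are equivalent for an admissible $\varphi$:

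- $\varphi$ has a finite model;
- $\varphi$ has a probabilistic model;
- its system $\Phi$ has a certificate.

In particular, Theorem 6 holds.

### 4.4 Complexity analysis of the decision procedure

**Lemma 18.** *The existence of a certificate can be decided in time polynomial in the size of $\Phi$, the number of types, and $r^r$.*

*Proof.* Try each $0$-type in turn. Start with the largest closed set $T$ of types that agree with it and whose $r$-types satisfy $\alpha$.

Let $\mathrm{Cone}(T)$ consist of the functions $\mu\colon T\to\mathbb Q_{\ge0}$ that satisfy conditions 2 and 3 of Definition 9, with $>$ weakened to $\ge$. Call $\sigma\in T$ *bad* in either of the following cases:

- $\mu(\sigma)=0$ for all $\mu\in\mathrm{Cone}(T)$;
- for some strict constraint $c$ whose premise $\gamma$ belongs to $\sigma$, we have $L_{c,\sigma}(\mu)=0$ for all $\mu\in\mathrm{Cone}(T)$.

Both cases are tested by linear programming. Remove every $\tau$ for which some $\tau\circ f$ is bad, and repeat until no type is bad. The set $T$ stays closed. Accept if it still contains a $1$-type.

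Suppose that $(T^*,\mu^*)$ is a certificate with $T^*\subseteq T$. The extension of $\mu^*$ by zeros lies in $\mathrm{Cone}(T)$, since a type outside $T^*$ has no extension in $T^*$. Hence no member of $T^*$ is bad, and none is removed. So the procedure accepts whenever a certificate exists.

Conversely, suppose that it accepts. For each type and each strict inequality, choose a member of $\mathrm{Cone}(T)$ that makes it positive. The sum of these functions is a certificate. ∎

Over a signature with $s$ symbols there are at most $(r+1)\,r^r\,2^{s r^r}$ types. In Lemma 8, $s$ is at most exponential and $r$ is polynomial in $|\varphi|$, so the procedure takes doubly exponential time. For $\mathrm{GF}_\%$ of bounded arity, $s$ is polynomial and $r$ is bounded, so it takes exponential time.

The matching lower bounds hold already for GF, which has the finite model property [13]. This completes the proof of Theorem 4.

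## 5 Concluding remarks

We have shown that the guarded and guarded negation fragments admit percentage quantifiers over relations of any arity, with no increase in complexity, provided that equality is absent or only new elements are counted. Theorem 2 and Proposition 3 show that this proviso and the shape of the comparisons are both needed.

Three questions remain open. Our procedure never builds a model, and we do not know the size of the smallest finite models. We do not know whether modulo counting can be added, since our lifts preserve the signs of counts but not their residues. Finally, our method does not cover clique guards, because deleting a live set can leave its boundary behind as a clique that is not live.

## A Proof of Lemma 8

We construct $\Phi$ in four steps. Every new symbol has an intended meaning under which a probabilistic model of $\varphi$ satisfies the new axioms. This proves part (i), so we concentrate on part (ii).

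### A.1 Naming subformulae

We first obtain axioms of four kinds, with free variables universally quantified:

- constraints;
- negated CQs;
- *universal axioms* $\gamma\to\xi$, where $\xi$ is quantifier-free and $\gamma$ is a guard for all variables of the axiom;
- *witness axioms* $P(\bar x)\to\exists\bar z\,W(\bar x,\bar z)$.

For each term $\#_{\bar y}[\beta_i\wedge\varphi_i]$ of a comparison $C(\bar x)$, introduce a symbol $Y_i(\bar x,\bar y)$, intended to mean $\beta_i\wedge\varphi_i$. Introduce also $S^<(\bar x)$, $S^=(\bar x)$ and $S^>(\bar x)$, intended to give the sign of the left-hand side of $C$. For each sign $\circ$ add the constraint
$$S^\circ(\bar x)\to\sum_i\lambda_i\#_{\bar y}[Y_i(\bar x,\bar y)]\circ0,$$
negating the coefficients when $\circ$ is $<$. Add also $\gamma\to S^<\vee S^=\vee S^>$. In $\mathrm{GN}_\%$, $\gamma$ is the guard conjoined to $C$. In $\mathrm{GF}_\%$, it is the guard of the innermost quantifier or term enclosing $C$, or $\top$ if there is none.

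Let $C^*$ be the disjunction of those $S^\circ$ whose sign makes $C$ true. If the $Y_i$ have their intended meaning, then $C^*$ is equivalent to $C$ wherever $\gamma$ holds.

*The case of $\mathrm{GF}_\%$.* For each subformula $\exists\bar y\,(\beta\wedge\psi)$ with free variables $\bar x$, introduce $P(\bar x)$ for the subformula and $Y(\bar x,\bar y)$ for $\beta\wedge\psi$. Add $Y(\bar x,\bar y)\to P(\bar x)$ and $P(\bar x)\to\exists\bar y\,Y(\bar x,\bar y)$.

For any formula $\psi$, let $\psi^*$ be the quantifier-free formula obtained by replacing the outermost existential subformulae by their $P$-atoms and the outermost comparisons $C$ by $C^*$. For each symbol $Y$ or $Y_i$ intended to mean $\beta\wedge\psi$, state its equivalence with $\beta\wedge\psi^*$ by two universal axioms. Finally, add $\top\to\varphi^*$. By induction, all these $Y$-symbols and $P$-symbols have their intended meaning in every finite model of the axioms, so $\varphi$ holds there.

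*The case of $\mathrm{GN}_\%$.* Rename the bound variables apart. Consider the pairs $(\gamma,\psi)$ that come from subformulae $\gamma\wedge\neg\psi$ or from terms $\#_{\bar y}[\gamma\wedge\psi]$, and also the pair $(\top,\varphi)$. For each pair use symbols $Y(\bar x)$ and $N(\bar x)$, intended to mean $\gamma\wedge\psi$ and $\gamma\wedge\neg\psi$. For a term, $Y$ is the symbol $Y_i$ introduced above, and $\bar x$ now includes the counted variables.

In $\psi$, replace the outermost guarded negations by their $N$-atoms and the outermost comparisons $C$ by $C^*$. The result is positive existential. It is thus equivalent to $\bigvee_j\exists\bar z\,\xi_j$, where each $\xi_j$ is a conjunction of atoms and equalities of size $O(|\varphi|)$. With fresh symbols $V_j,W_j$, add
$$\gamma\to Y\vee N,\qquad Y\to\gamma,\qquad N\to\gamma,\qquad Y\to\bigvee_jV_j,$$
$$V_j(\bar x)\to\exists\bar z\,W_j(\bar x,\bar z),\qquad W_j(\bar x,\bar z)\to\xi_j,\qquad\neg\exists\bar x\bar z\,\big(N(\bar x)\wedge\xi_j\big).$$
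Equalities in the negated queries are removed by identifying variables. Finally, assert $Y$ for the pair $(\top,\varphi)$. By induction, in every finite model of these axioms $Y$ implies $\gamma\wedge\psi$, and $N$ implies $\gamma\wedge\neg\psi$. As $\gamma$ implies one of them, both have their intended meaning, and $\varphi$ holds.

### A.2 Eliminating equality

Suppose first that $\varphi$ is equality-free. Replace each witness axiom by the constraint $P(\bar x)\to\#_{\bar z}[W(\bar x,\bar z)]>0$, or treat it as a universal axiom if $\bar z$ is empty. This is also correct in probabilistic structures, since $\delta$ is positive everywhere.

Let $r\ge2$ bound all arities. Let $\alpha$ be the conjunction of the universal axioms, each written in the variables $x_1,\dots,x_r$. A model of the axioms becomes a model of the system if its live sets are generated by its facts and singletons. Conversely, a model of the system satisfies the universal axioms, because a tuple that satisfies a guard extends to a live $r$-tuple.

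Suppose next that all comparisons are proper. Let $\mathrm{new}(\bar x,\bar y)$ be the conjunction of $y\ne z$ and $z\ne y$, over all $y$ in $\bar y$ and all other variables $z$ of $\bar x\bar y$. For every term add $Y_i(\bar x,\bar y)\to\mathrm{new}(\bar x,\bar y)$.

We split each witness axiom according to the equalities that hold for the witness. Let $g$ range over the maps from the variables $\bar z$ to the variables $\bar x\bar z$, and let $\bar z_g$ list the variables of $\bar z$ in the image of $g$. Replace the axiom by
$$P\to\bigvee_gP_g,\qquad P_g(\bar x)\to\exists\bar z_g\,W_g(\bar x,\bar z_g),\qquad W_g(\bar x,\bar z_g)\to W(\bar x,g(\bar z))\wedge\mathrm{new}(\bar x,\bar z_g).$$
Now form a system as before. For every counted atom $\beta(\bar x,\bar y)$, its formula $\alpha$ contains the axiom $\beta\to\mathrm{new}(\bar x,\bar y)$. Replace equality in $\alpha$ by a fresh symbol $E$, intended to be the identity, and add the conjunct $E(x_1,x_1)$.

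Take a finite model of the resulting system. Delete every live set that contains distinct $a,b$ with $E(a,b)$, and delete the facts that are no longer live. On the remaining live tuples $E$ is equality, so the original $\alpha$ holds. No query gains a match. Suppose that $\bar a$ remains live and that a counted atom $\beta(\bar a,\bar d)$ held before the deletion. Then $E$ fails, in both directions, between each position of $\bar d$ and every other position. So $\bar a\bar d$ remains live, and all sums at $\bar a$ are unchanged. We thus have a finite model of the system with equality, and hence of $\varphi$.

In both cases we have achieved (N1).

### A.3 Identifying variables

To obtain (N2), add to $\mathcal C$ all constraints that arise by identifying variables of $\bar x$. There are at most $r^r$ of them for each constraint, and they are consequences of it.

### A.4 Eliminating tree-shaped query matches

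It remains to obtain (N3). Let $q\in\mathcal Q$. For every set $Q$ of its atoms, every $j\le r$, and every partial map $f$ from its variables to $[j]$, introduce a $j$-ary symbol $H_{Q,f}$. The intended meaning of $H_{Q,f}(\bar a)$ is that $\bar a$ is live and $Q$ has a match that sends each of its variables $z\in\operatorname{dom}f$ to $a_{f(z)}$.

We add the following conjuncts to $\alpha$, where $\bar u,\bar v$ range over tuples of variables from $x_1,\dots,x_r$.

1. If all variables of $Q$ lie in $\operatorname{dom}f$, then the conjunction of $Q$, with $u_{f(z)}$ substituted for each $z$, implies $H_{Q,f}(\bar u)$.
2. If all variables shared by $Q$ and $Q'$ lie in $\operatorname{dom}f$, then $H_{Q,f}(\bar u)\wedge H_{Q',f}(\bar u)\to H_{Q\cup Q',f}(\bar u)$.
3. Suppose that every variable $z$ of $Q$ in $\operatorname{dom}f'$ also lies in $\operatorname{dom}f$, and that $u_{f(z)}$ and $v_{f'(z)}$ are the same variable. Then $H_{Q,f}(\bar u)\to H_{Q,f'}(\bar v)$.
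4. If $Q$ contains all atoms of $q$, then $\neg H_{Q,f}(\bar u)$.

Under the intended meaning, these conjuncts hold on the live $r$-tuples of every model of the system.

To verify (N3), suppose that $h$ is a match of $q$ in a structure with a tree decomposition, whose live $r$-tuples satisfy $\alpha$. Assign each atom of $q$ to a node whose bag contains its image, and take a finite rooted subtree containing these nodes. Let $Q_s$ be the set of atoms assigned to $s$ or its descendants, and let $\bar b_s$ enumerate the bag of $s$ without repetition. For an injective live tuple $\bar d$, write $H_Q[\bar d]$ for $H_{Q,f}(\bar d)$, where $f(z)$ is the position of $h(z)$ in $\bar d$, if there is one.

We prove $H_{Q_s}[\bar b_s]$ by induction from the leaves. Let $s'$ be a child of $s$, and let $\bar d$ enumerate the intersection of their bags, which may be empty. Conjunct 3 in the bag of $s'$ gives $H_{Q_{s'}}[\bar d]$. By connectedness, any variable of $Q_{s'}$ whose image lies in $\bar b_s$ has its image in $\bar d$. So conjunct 3 in the bag of $s$ gives $H_{Q_{s'}}[\bar b_s]$.

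Conjunct 1 handles the atoms assigned to $s$ itself. By connectedness again, any variable shared by two of these sets of atoms has its image in $\bar b_s$. Thus conjunct 2 combines them into $H_{Q_s}[\bar b_s]$. At the root this contradicts conjunct 4.

Finally, we bound the size of the construction. All arities and the sizes of individual queries are polynomial in $|\varphi|$, so the four steps take exponential time in total. For $\mathrm{GF}_\%$ no queries arise, and a new symbol has at most as many arguments as a guard has variables, or just one. If the arity is bounded, then $r$ is bounded and the construction takes polynomial time. ∎
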